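\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem*{Thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\theoremstyle{remark}
\newtheorem{re}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\ord}{\operatorname{ord}}
\newcommand{\Nrd}{\operatorname{Nrd}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\A}{\mathbb{A}}

\begin{document}

\title[Three-square theorem over number fields]{Three-square theorem and Pythagoras numbers over number fields}
\author{Claude}
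\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the sums of three integral squares, and the primitive ones, in every number field that is not totally real. Apart from local conditions, the only obstruction for an integer $\alpha$ is a sign given by the $2$-adic norm of a square root of $-\alpha$. Over totally real fields, the criterion for primitive sums holds for all integers of large norm. As applications, we find the Pythagoras number of the ring of integers of every number field that is not totally real, and all number fields over whose integers the quaternion group has a faithful representation of degree two.
\end{abstract}
\maketitle

\section{Introduction}

The arithmetic of ternary quadratic forms begins with the following result of Legendre and Gauss.

\begin{Thm}[Three-Square Theorem]
A positive integer $n$ is a sum of three squares if and only if it is not of the form $4^{a}(8b+7)$. It is a sum of three squares without common factor if and only if $n\not\equiv 0,4,7\pmod 8$.
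\end{Thm}

Let $K$ be a number field with ring of integers $\OO$. Finding the sums of three squares in $\OO$ is a basic case of Hilbert's eleventh problem. Local conditions do not suffice, even when $K$ has a complex place, and explicit answers have been obtained one family of fields at a time. After the work of Niven \cite{Niven}, Estes and Hsia \cite{EstesHsia} classified the imaginary quadratic fields in which every integer is a sum of three squares. Ji, Wang and Xu \cite{JWX} found all sums of three squares in imaginary quadratic fields, and Colliot-Th\'el\`ene and Xu \cite{CTX} gave another proof through the Brauer--Manin obstruction. Cyclotomic fields and certain biquadratic fields were treated by Ji and Wei \cite{JiWei} and by Zhang and Ji \cite{ZhangJi}. For totally real $K$, Cogdell, Piatetski-Shapiro and Sarnak proved the local-global principle for squarefree integers of large norm (see \cite{Cogdell} and \cite[Corollary 2]{BH}). It fails without the squarefree hypothesis (see Example \ref{ex}).

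The theory of spinor genera \cite{Kneser,Hsia76,SP80} divides the problem into three parts:
\begin{itemize}
\item[(S1)] Find the integers that are represented locally.
\item[(S2)] Find among them the spinor exceptions, which are represented by only half of the spinor genera in the genus.
\item[(S3)] For each spinor exception, decide which half contains $x_1^2+x_2^2+x_3^2$.
\end{itemize}
The first two parts are local and the third is global. The method of \cite{CTX} decides (S3) for an individual integer once a rational solution is known, but, as observed there, no such solution is apparent in general. In this paper we solve (S3) by a closed formula valid over all number fields (Theorem \ref{thm:reciprocity}). We express each local spinor sign as a quartic Hilbert symbol of $K(\sqrt{-1})$ times a quadratic symbol of $K$. Quartic reciprocity removes the first factors, and the norm carries the second ones down to $\QQ_2$.

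We call a prime $\p$ of $K$ \emph{anisotropic} if it is dyadic and $[K_\p:\QQ_2]$ is odd, and \emph{isotropic} otherwise. We write $N$ both for the norm $K\otimes\QQ_2\to\QQ_2$ and for the absolute norm of ideals.

\begin{thm}[Three-Square Theorem for number fields]\label{thm:main}
Suppose that $K$ is not totally real. A non-zero $\alpha\in\OO$ is a sum of three squares in $\OO$ if and only if the following conditions hold:
\begin{enumerate}[label=\rm(A\arabic*)]
\item $\alpha$ is totally positive and congruent to a square modulo $2\OO$.
\item $-\alpha$ is not a square in $K_\p$ for any anisotropic prime $\p$.
\item If $-\alpha$ is a square in $K_\p$ for every $\p\mid 2\alpha$, then $N(\beta)>0$, where $\beta\in K\otimes\QQ_2$ and $\beta^2=-\alpha$.
\end{enumerate}
\end{thm}

Under the hypothesis of (A3) we have $\alpha\OO=\fa^2$ for an ideal $\fa$, so $N(\beta)^2=\pm(N\fa)^2$. As $-1$ is not a square in $\QQ_2$, the number $N(\beta)=\pm N\fa$ is rational. By (A2), all dyadic degrees are then even, so $N(\beta)$ does not depend on the choice of $\beta$.

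A representation $\alpha=x_1^2+x_2^2+x_3^2$ is \emph{primitive} if $x_1,x_2,x_3$ generate the unit ideal. For primitive representations we need to extend the sign in (A3). Put $e_\p=\ord_\p2$.

\begin{defn}\label{defn:sigma}
If $K$ has an anisotropic prime, put $D(K)=\emptyset$. Otherwise, let $D(K)$ be the group of all $\delta\in K^\times$ such that $K(\sqrt\delta)/K$ is unramified at every finite prime and $\delta$ is a square in $K_\p$ whenever $e_\p$ is odd.

For $\delta\in D(K)$, write $\delta\OO=\fa^2$. Choose $\beta=(\beta_\p)_{\p\mid 2}\in (K\otimes\QQ_2)^\times$ such that $\beta_\p^2=\delta$ if $e_\p$ is odd, and $\delta\beta_\p^{-2}\equiv1\pmod 4$ if $e_\p$ is even. We define $\sigma(\delta)\in\{\pm1\}$ by
\[
\sigma(\delta)\equiv N(\beta)/N\fa\pmod{4\ZZ_2}.
\]
\end{defn}

This does not depend on $\beta$ (Lemma \ref{lem:sigma}). Let $S(K)$ be the set of those $\delta\in D(K)$ that are squares at all dyadic primes. For such $\delta$, the value $\sigma(\delta)$ is the sign of the rational number $N(\sqrt\delta)$.

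\begin{thm}\label{thm:primitive}
Suppose that $K$ is not totally real. A non-zero $\alpha\in\OO$ is a primitive sum of three squares in $\OO$ if and only if {\rm(A1)}, {\rm(A2)} and the following conditions hold:
\begin{enumerate}[label=\rm(P\arabic*)]
\item If $\p$ is anisotropic and $t\in\p$, then $\alpha\not\equiv t^2\pmod{2\p^2\OO_\p}$.
\item If $-\alpha\in D(K)$, and $\alpha$ is divisible by every dyadic prime at which $-\alpha$ is not a square, then $\sigma(-\alpha)=1$.
\end{enumerate}
\end{thm}

For totally real fields, we replace strong approximation by the adelic form of Duke's theorem in \cite{ELMV}.

\begin{thm}\label{thm:real}
Suppose that $K$ is totally real. The conditions in Theorems \ref{thm:main} and \ref{thm:primitive} remain necessary, and there is a constant $C=C(K)$ with the following properties.
\begin{enumerate}[label=\rm(\roman*)]
\item If $\alpha$ satisfies {\rm(A1)}, {\rm(A2)}, {\rm(P1)}, {\rm(P2)} and $N(\alpha\OO)>C$, then $\alpha$ is a primitive sum of three squares in $\OO$.
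\item If $\alpha$ satisfies {\rm(A1)--(A3)} but is not a sum of three squares in $\OO$, then $\alpha\OO=\fb\fc^2$ with $\fb$ integral and $N\fb\le C$. Here either $\fc$ is a possibly empty product of anisotropic primes, or $K(\sqrt{-\alpha})/K$ is unramified at all finite primes and $\fc$ is a prime inert in it.
\end{enumerate}
\end{thm}

\begin{re}
The constant $C$ is ineffective. We do not decide which of the integers described in (ii) are represented, since this depends on the individual classes in a spinor genus.
\end{re}

For rational integers, Theorem \ref{thm:main} takes the following form.

\begin{cor}\label{cor:rational}
Suppose that $K$ is not totally real, and let $n=4^a(8b+7)>0$. Then $n$ is a sum of three squares in $\OO$ if and only if $K$ has no anisotropic prime and either $4\mid[K:\QQ]$ or $-n$ is a non-square in $K_\p$ for some $\p\mid n$.
\end{cor}
\begin{proof}
Condition (A1) holds. Since $\sqrt{-n}\in\QQ_2$, condition (A2) says that there is no anisotropic prime. In that case $[K:\QQ]$ is even and $N(\sqrt{-n})=(-n)^{[K:\QQ]/2}$.
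\end{proof}

The Pythagoras number $P(\OO)$ is the least $m$ such that every sum of squares in $\OO$ is a sum of $m$ squares. It is known that $P(\OO)\le4$ when $K$ is not totally real (see \cite{Peters}). We obtain the exact value.

\begin{thm}\label{thm:pyth}
Suppose that $K$ is not totally real. Then $P(\OO)=4$ if one of the following conditions holds, and $P(\OO)=3$ otherwise:
\begin{enumerate}[label=\rm(\roman*)]
\item $K$ has an anisotropic prime.
\item There is a totally negative $\delta\in S(K)$ with $\sigma(\delta)=-1$ such that the ideal $\fa$ with $\fa^2=\delta\OO$ has trivial Artin symbol in $K(\sqrt\delta)/K$.
\end{enumerate}
\end{thm}

Condition (ii) is a finite test. It only involves $\delta$ modulo squares of totally positive elements, and $S(K)$ has finitely many such classes.

The same sign answers a question on integral representations. Cliff, Ritter and Weiss \cite{CRW} showed that the quaternion group $Q_8$ embeds in $\mathrm{GL}_2(K)$ but not in $\mathrm{GL}_2(\OO)$ for $K=\QQ(\sqrt{-35})$, and Serre \cite{Serre} settled all quadratic fields. See \cite{AB} for a recent approach through Bruhat--Tits trees.

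\begin{thm}\label{thm:Q8}
Let $K$ be any number field. Then $Q_8$ embeds in $\mathrm{GL}_2(\OO)$ if and only if $K$ is totally complex, $K$ has no anisotropic prime, and $\sigma(\delta)=1$ for all $\delta\in S(K)$. In this case, the ring of integers of every finite extension of $K$ has Pythagoras number $3$.
\end{thm}

Section \ref{sec:local} treats the local parts (S1) and (S2), and Section \ref{sec:reciprocity} proves the formula for (S3). In Section \ref{sec:global} we deduce Theorems \ref{thm:main}, \ref{thm:primitive} and \ref{thm:real}. Theorems \ref{thm:pyth} and \ref{thm:Q8} are proved in Section \ref{sec:applications}. Our general reference for quadratic forms is \cite{OM}.

\medskip
\noindent\textbf{General settings}

Let $B$ be Hamilton's quaternion algebra over $K$, with basis $1,\mathbf i,\mathbf j,\mathbf k$ and reduced norm $\Nrd$. We identify $V=K^3$ with the space of pure quaternions. We write $x\cdot y$ for the standard inner product and put $Q(x)=x\cdot x$. Then $x^2=-Q(x)$, and the reduced trace of $xy$ is $-2\,x\cdot y$. Over any extension field of $K$, two vectors with the same non-zero value of $Q$ are conjugate by an invertible quaternion. A prime always means a finite prime.

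\medskip
\noindent\textbf{Local settings}

For a prime $\p$, we write $\OO_\p$, $V_\p$, $B_\p$ for the completions, $\pi$ for a uniformizer, $\ord=\ord_\p$ and $e=e_\p$. Thus $e=0$ is even when $\p$ is non-dyadic. The quadratic Hilbert symbol of $K_\p$ is $(\;,\;)_\p$. For a finite extension $F'/F$ of local fields, we have the lifting formula \cite{Bender}
\begin{equation}\label{eq:lifting}
(a,t)_{F'}=(N_{F'/F}(a),t)_F\qquad(a\in F'^\times,\ t\in F^\times).
\end{equation}
Its use for carrying spinor norms down a field extension appears in \cite{EarnestHsia} and, for general dyadic fields, in \cite{He}. It shows that $(-1,-1)_\p=-1$ exactly at the anisotropic primes. So these are the primes at which $V_\p$ is anisotropic, or equivalently, $B_\p$ is a division algebra.

We call $\delta\in K_\p^\times$ \emph{unramified} if $K_\p(\sqrt\delta)/K_\p$ is unramified, possibly trivial. This means that $\delta=\beta^2\delta_0$ for some unit $\delta_0\equiv1\pmod4$. If $\delta$ is an unramified non-square, then $(c,\delta)_\p=(-1)^{\ord c}$. In particular, $\ord(a^2-\delta)$ is then even for all $a\in K_\p$. If $\delta$ is ramified, then $(c,\delta)_\p=-1$ for some unit $c$ (see \cite[\S63]{OM}).

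\medskip
\noindent\textbf{Global settings}

We denote by $\A$ the ad\`ele ring of $K$, by $B_\A^\times$ the id\`ele group of $B$, and by $B^1$ and $B^1_\A$ the groups of elements of reduced norm $1$. Reduced norms are positive at all real places. Conversely, every totally positive element of $K^\times$ is a reduced norm from $B$, by the Hasse--Minkowski theorem.

\section{Representations and spinor signs over local fields}\label{sec:local}

Throughout this section, $\p$ is a prime, $\alpha\in\OO_\p$ is non-zero and $\delta=-\alpha$. Put
\[
X_\p=\{x\in\OO_\p^3\mid Q(x)=\alpha\},\qquad X_\p^*=X_\p\setminus\pi\OO_\p^3.
\]
Since $Q(x)\equiv(x_1+x_2+x_3)^2\pmod 2$, the set $X_\p$ is empty unless $\alpha$ is a square modulo $2$.

\begin{lem}\label{lem:aniso}
Suppose that $\p$ is anisotropic.
\begin{enumerate}[label=\rm(\roman*)]
\item $X_\p\ne\emptyset$ if and only if $\alpha$ is a square modulo $2$ and $\delta\notin K_\p^{\times2}$.
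\item $X_\p^*\neq\emptyset$ if and only if $X_\p\neq\emptyset$ and $\alpha\not\equiv t^2\pmod{2\pi^2}$ for all $t\in\pi\OO_\p$.
\item Every element of $K_\p^\times$ is the reduced norm of some $g\in B_\p^\times$ with $g^{-1}\OO_\p^3g=\OO_\p^3$.
\end{enumerate}
\end{lem}
\begin{proof}
Both $e$ and the residue degree are odd. We claim that $x\in V_\p$ lies in $\OO_\p^3$ whenever $Q(x)\in s^2+2\OO_\p$ for some $s\in\OO_\p$.

Write $x=t(1,1,1)+(y,z,-y-z)$. Then $Q(x)=3t^2+2n$ with $n=y^2+yz+z^2$. The residue field contains no primitive cube root of unity, so $\ord n=2\min\{\ord y,\ord z\}$. The terms $3t^2$ and $2n$, if non-zero, have orders of different parity. Hence both are integral, and $2n\equiv(s+t)^2\pmod 2$. If $\ord(2n)<e$, this congruence makes $\ord(2n)$ even, which is false. So $n$, $y$ and $z$ are integral, and the claim follows.

The space $V_\p$ represents $\alpha$ if and only if $\delta$ is a non-square, so the claim gives (i). Applied to $x/\pi$, it shows that $x\in X_\p$ is imprimitive if and only if $\alpha/\pi^2$ is integral and a square modulo $2$. This is (ii).

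For (iii), put $\omega=(-1+\mathbf i+\mathbf j+\mathbf k)/2$. The lattice $\OO_\p^3$ is the trace zero part of the Hurwitz order $\ZZ[\mathbf i,\omega]\otimes\OO_\p$, so it is normalized by $\OO_\p[\omega]^\times$. The reduced norms of this group fill $\OO_\p^\times$, because $K_\p(\omega)$ is the unramified quadratic extension. The lattice is also normalized by $\pi$ and $1+\mathbf i$, whose reduced norms have orders $2$ and $e$.
\end{proof}

In the rest of this section, $\p$ is isotropic. Scaling an isotropic vector and permuting its coordinates, we obtain a vector
\[
v=v_\p=(v_1,v_2,1)\in\OO_\p^3\quad\text{with}\quad Q(v)=0,
\]
which we fix once and for all.

\begin{defn}
For $x\in V_\p$ with $Q(x)\ne0$, the \emph{spinor sign} of $x$ is
\[
\eta_\p(x)=\begin{cases}1&\text{if $-Q(x)\in K_\p^{\times2}$},\\ (x\cdot v,\,-Q(x))_\p&\text{otherwise}.\end{cases}
\]
In the second case $x^\perp$ is anisotropic, so $x\cdot v\neq0$.
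\end{defn}

\begin{lem}\label{lem:conj}
Let $x\in V_\p$ with $Q(x)\ne0$, and let $g\in B_\p^\times$. Then
\[
\eta_\p(g^{-1}xg)=(\Nrd g,-Q(x))_\p\,\eta_\p(x).
\]
\end{lem}
\begin{proof}
We may assume that $K_\p[x]$ is a field. Identify $B_\p$ with $M_2(K_\p)$. Choose a basis $\xi_1,\xi_2$ of $K_\p^2$ with $v\xi_1=0$ and $v\xi_2=\xi_1$, and put $d=\det(\xi_1,\xi_2)$. Then
\[
-2\,x\cdot v=\operatorname{tr}(xv)=d^{-1}\det(\xi_1,x\xi_1).
\]
Every non-zero $\xi\in K_\p^2$ equals $\lambda\xi_1$ for some $\lambda\in K_\p[x]^\times$, and then $\det(\xi,x\xi)=\Nrd(\lambda)\det(\xi_1,x\xi_1)$. Hence
\begin{equation}\label{eq:eta-det}
\eta_\p(x)=(-2d\det(\xi,x\xi),\,-Q(x))_\p\quad\text{for all $\xi\neq0$}.
\end{equation}
The lemma follows, since $\det(\xi,g^{-1}xg\xi)=(\Nrd g)^{-1}\det(g\xi,xg\xi)$.
\end{proof}

\begin{lem}\label{lem:iso}
Suppose that $\p$ is isotropic and that $\alpha$ is a square modulo $2$. Then $X_\p^*$ contains a vector with $\eta_\p=1$. If moreover $\delta\notin K_\p^{\times2}$, then the following statements hold.
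\begin{enumerate}[label=\rm(\roman*)]
\item If $\p\nmid2\alpha$, then $\eta_\p=1$ on $X_\p$. If $\p\mid2\alpha$, then $\eta_\p(x)=-1$ for some $x\in X_\p\setminus\pi^2\OO_\p^3$.
\item We have $\eta_\p=1$ on all of $X_\p^*$ if and only if $\delta$ is unramified and either $\p$ is non-dyadic, or $e$ is even and $\p\mid\alpha$.
\end{enumerate}
\end{lem}
\begin{proof}
There is $u\in\OO_\p^3$ with $u\cdot v=1$ and $Q(u)\in2\OO_\p$. For non-dyadic $\p$, take $u=(0,0,1)$. For dyadic $\p$, the relation $Q(v)=0$ excludes $v_1\equiv v_2\equiv1\pmod\pi$, so a unit multiple of $(1,0,-1)$ or $(0,1,-1)$ will do.

Put $v'=u-\frac12Q(u)v$. Then $v$ and $v'$ span a unimodular hyperbolic plane. By comparing determinants, its orthogonal complement in $\OO_\p^3$ has a generator $v''$ with $Q(v'')=-1$. Writing $x=av''+bv+cv'$, we identify $X_\p$ with the set of integral solutions of
\begin{equation}\label{eq:abc}
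a^2-\delta=2bc,
\end{equation}
and we have $x\cdot v=c$.

Choose $a$ with $a^2\equiv\delta\pmod2$. Every unit $c$ then gives a primitive solution. Taking $c=1$ proves the first assertion. If $\delta$ is ramified, a suitable unit $c$ gives $\eta_\p=-1$, which proves (i) and (ii) in that case.

Now let $\delta=\beta^2\delta_0$ be an unramified non-square, with $\delta_0\equiv1\pmod 4$ a unit. Then $\eta_\p(x)=(-1)^{\ord c}$, and \eqref{eq:abc} gives
\begin{equation}\label{eq:parity}
\ord b+\ord c\equiv e\pmod2.
\end{equation}
If $\p\nmid2\alpha$, then $a^2-\delta$ is a unit, and so is $c$. If $\p\mid2\alpha$, then $2\pi$ divides $\beta^2-\delta$, so we may take $a=\beta$ and $c=\pi$. This proves (i). It also proves (ii) when $\p\nmid\alpha$, because then $X_\p^*=X_\p$.

Finally, let $\p\mid\alpha$. If $e$ is odd, the primitive solution with $a=\beta$ and $b=1$ has $\ord c$ odd, by \eqref{eq:parity}. If $e$ is even and $\ord c$ is odd, then $\ord b$ is odd. So $\pi$ divides $b$ and $c$, and hence also $a$. This completes (ii).
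\end{proof}

\section{Reciprocity law for spinor signs}\label{sec:reciprocity}

The aim of this section is the following theorem.

\begin{thm}\label{thm:reciprocity}
Let $x\in V$, and suppose that $\delta=-Q(x)$ lies in $D(K)$. Then
\[
\prod_\p\eta_\p(x)=\sigma(\delta).
\]
\end{thm}

Here all primes are isotropic, and almost all factors are $1$ by Lemma \ref{lem:iso}(i). We start with a form of a known estimate for dyadic Hilbert symbols (cf.\ \cite{Hsia75}).

\begin{lem}\label{lem:defect}
Let $F$ be a dyadic local field. Let $r,s$ be positive integers such that $r$ is even and $r+s=\ord_F4$. If $\ord_F(a-1)\ge r$ and $\ord_F(b-1)\ge s$, then $(a,b)_F=1$.
\end{lem}
\begin{proof}
The residue field is perfect and $r<\ord_F4$, so $a\equiv(1+\pi_F^{r/2}t)^2\pmod{\pi_F^{r+1}}$ for some integer $t$ of $F$. Thus we may assume that $a=1+y$ with $y\ne0$ and $\ord_Fy>r$. By the Local Square Theorem, $a-yb=1-y(b-1)$ is a square, so $(a,-yb)_F=1$. Also $(a,-y)_F=(a,1-a)_F=1$.
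\end{proof}

We call $\beta\in K_\p^\times$ an \emph{approximate root} of $\delta\in K_\p^\times$ if either $\beta^2=\delta$, or $e$ is even and $\delta\beta^{-2}$ is a unit congruent to $1$ modulo $4$. An element of $D(K)$ has an approximate root at every prime.

\begin{lem}\label{lem:sigma}
\begin{enumerate}[label=\rm(\roman*)]
\item If $\p$ is isotropic, then $(-1,\beta)_\p$ has the same value for all approximate roots $\beta$ of $\delta$.
\item Let $\delta\in D(K)$, and let $\beta_\p$ be an approximate root of $\delta$ for each $\p$. Then $\sigma(\delta)=\prod_\p(-1,\beta_\p)_\p$. In particular, $\sigma(\delta)$ is well defined.
\end{enumerate}
\end{lem}
\begin{proof}
(i) Let $\lambda$ be the quotient of two approximate roots. We must show that $(-1,\lambda)_\p=1$. If $\p$ is non-dyadic, then $\lambda$ is a unit. If $e$ is odd, then $\lambda=\pm1$. Both cases are clear. If $e>0$ is even, then $\lambda^2\equiv1\pmod4$, so $\lambda\equiv1\pmod2$, and Lemma \ref{lem:defect} applies with $r=s=e$.

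(ii) Recall that $(-1,2)_{\QQ_2}=1$, and that $(-1,u)_{\QQ_2}\equiv u\pmod4$ for $u\in\ZZ_2^\times$. Let $\delta\OO=\fa^2$. For non-dyadic $\p$ we have $(-1,\pi)_\p\equiv N\p\pmod4$, so the non-dyadic factors multiply to $(-1,N\fa)_{\QQ_2}$. By \eqref{eq:lifting}, the dyadic factors multiply to $(-1,N(\beta))_{\QQ_2}$, where $\beta=(\beta_\p)_{\p\mid2}$. Since $\ord_\p\beta_\p=\ord_\p\fa$, the quotient $N(\beta)/N\fa$ is a $2$-adic unit, and (ii) follows.
\end{proof}

Put $E=K[T]/(T^2+1)$ and $E_\p=E\otimes_KK_\p$. Let $i$ be the class of $T$, and let $a\mapsto\bar a$ be the conjugation. The algebra $E_\p$ is a product of one or two local fields. In each factor, we identify the fourth roots of unity with those of $\mathbb C$ by sending $i$ to $\sqrt{-1}$. For $a,b\in E_\p^\times$, let $\langle a,b\rangle=\langle a,b\rangle_\p$ be the product of the quartic Hilbert symbols of the factors. Its square is the product $(a,b)_{E_\p}$ of the quadratic symbols.

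The symbol $\langle\;,\;\rangle$ is bimultiplicative and antisymmetric. It satisfies $\langle a,a\rangle=\langle a,-1\rangle$, and $\langle a,b\rangle=1$ if $a+b=1$ (see \cite[Ch.~V, \S3]{Neu}). We also have
\begin{equation}\label{eq:rules}
\langle\bar a,\bar b\rangle=\langle a,b\rangle^{-1},\qquad
\langle a,t\rangle^2=(a\bar a,t)_\p,\qquad
\langle s,t\rangle=1\qquad(s,t\in K_\p^\times).
\end{equation}
The first rule holds because Hilbert symbols commute with isomorphisms of local fields and $\bar i=i^{-1}$. The second is \eqref{eq:lifting}. For the third, the first rule gives $\langle a\bar a,t\rangle=1$, which settles the case where $s$ or $t$ is a norm from $E_\p$. Otherwise $st$ is a norm, and
\[
\langle s,t\rangle^{-1}=\langle t,t\rangle=\langle-1,t\rangle=\langle i,t\rangle^2=(1,t)_\p=1.
\]

In the next two statements $\p$ is isotropic, and we put $\varepsilon=v_1-iv_2\in E_\p$. This is a unit with $\varepsilon\bar\varepsilon=-1$.

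\begin{lem}\label{lem:wild}
Suppose that $e$ is even. Let $z\in E_\p^\times$ be such that $z\bar z$ is a unit congruent to $1$ modulo $4$. Then $(\varepsilon,z)_{E_\p}=1$.
\end{lem}
\begin{proof}
By Hilbert's Theorem 90, an element of norm $1$ has the form $y/\bar y=y\bar y/\bar y^2$. By \eqref{eq:rules}, we have $(\varepsilon,y\bar y)_{E_\p}=(-1,y\bar y)_\p=1$. So we may replace $z$ by any element with the same norm.

Suppose that $E_\p/K_\p$ is split or unramified. The norm is then surjective on each step of the unit filtration, so we may take for $z$ a unit congruent to $1$ modulo $4$. It is unramified in each factor of $E_\p$, and $\varepsilon$ is a unit, so the symbol is trivial.

Suppose that $E_\p/K_\p$ is ramified. Then $\p$ is dyadic. The valuation $\nu$ of $E_\p$ satisfies $\nu(2)=2e$ and $\nu(1+i)=e$. Choose $\tau\in\OO_\p$ with $z\bar z\equiv1+4\tau^4\pmod{4\pi}$. By the Local Square Theorem, $z\bar z=\lambda^2(1+4\tau^4)$ for some $\lambda\in\OO_\p^\times$. So we may take $z=\lambda(1+2i\tau^2)$. As $\lambda$ is an approximate root of $1$, Lemma \ref{lem:sigma}(i) gives $(\varepsilon,\lambda)_{E_\p}=(-1,\lambda)_\p=1$.

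With $t=(1+i)\tau$, we have
\[
1+2i\tau^2=(1+t)^2-2t=(1+t)^2b,\quad\text{where}\quad\nu(b-1)\ge3e.
\]
On the other hand, $(v_1+v_2-1)^2\equiv Q(v)=0\pmod2$. Therefore
\[
\nu(\varepsilon-1)=\nu\bigl((v_1+v_2-1)-(1+i)v_2\bigr)\ge e.
\]
Lemma \ref{lem:defect}, with $r=e$ and $s=3e$, gives $(\varepsilon,b)_{E_\p}=1$.
\end{proof}

\begin{prop}\label{prop:quartic}
Let $x=(x_1,x_2,0)\in V_\p$ and $w=x_1+ix_2$. Suppose that $\delta=-Q(x)$ is non-zero and has an approximate root $\beta$. Then
\[
\langle w,\delta\rangle_\p=(-1,\beta)_\p\,\eta_\p(x).
\]
\end{prop}
\begin{proof}
If $\delta$ is a square, we may assume that $\beta^2=\delta$, by Lemma \ref{lem:sigma}(i). In all cases, write $w=\beta w_0$ and $\delta=\beta^2\delta_0$, so that $w_0\bar w_0=-\delta_0$. By \eqref{eq:rules} and the definition of $\eta_\p$,
\[
\langle w,\delta\rangle=(-\delta_0,\beta)_\p\langle w_0,\delta_0\rangle,\qquad
\eta_\p(x)=(\delta_0,\beta)_\p\,\eta_\p(x/\beta).
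\]
So it suffices to treat $\beta=1$. The case $\delta=1$ is trivial. In the remaining case, $e$ is even and $\delta\equiv1\pmod4$ is a non-square unit.

Put $z=w\varepsilon$ and $c=x\cdot v\neq0$. Then $z\bar z=\delta$ and $z+\bar z=2c$. By \eqref{eq:rules}, we have $\langle2c,\bar z\rangle=\langle z,2c\rangle$ and $\langle 2c,2c\rangle=1$. Hence
\[
1=\Bigl\langle\frac z{2c},\frac{\bar z}{2c}\Bigr\rangle=\langle z,\bar z\rangle\langle z,2c\rangle^{-2}=\langle z,\bar z\rangle\,(\delta,2c)_\p.
\]
It follows that
\[
\langle z,\delta\rangle=\langle z,z\rangle\langle z,\bar z\rangle=\langle z,-1\rangle\,(\delta,2c)_\p.
\]
Since $\varepsilon/\bar\varepsilon=-\varepsilon^2$, we also have
\[
\langle\varepsilon,\delta\rangle=\langle\varepsilon,z\rangle\langle\bar\varepsilon,z\rangle^{-1}=\langle-\varepsilon^2,z\rangle=\langle-1,z\rangle\,(\varepsilon,z)_{E_\p}.
\]
Now $\langle z,-1\rangle=\langle-1,z\rangle=\pm1$, so division yields
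\[
\langle w,\delta\rangle=(\delta,2)_\p\,(\delta,c)_\p\,(\varepsilon,z)_{E_\p}.
\]
The first factor is $(-1)^e=1$, the second is $\eta_\p(x)$, and the third is $1$ by Lemma \ref{lem:wild}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:reciprocity}]
By Lemma \ref{lem:conj}, Hilbert reciprocity and the total positivity of reduced norms, the product $\prod_\p\eta_\p(x)$ is unchanged when $x$ is conjugated by an element of $B^\times$. So it depends only on $\delta$.

The element $-\delta=Q(x)$ is totally positive. For every prime $\p$ we have $(-\delta,-1)_\p=(-1,-1)_\p(\delta,-1)_\p=1$, because $\p$ is isotropic and $\delta$ is unramified. By the Hasse--Minkowski theorem, $-\delta$ is a sum of two squares in $K$. Thus we may assume that $x=(x_1,x_2,0)$.

Put $w=x_1+ix_2\in E^\times$. Each factor of $E$ is a totally complex number field containing the fourth roots of unity. So the product formula \cite[Ch.~VI, (8.1)]{Neu} gives $\prod_\p\langle w,\delta\rangle_\p=1$. The theorem now follows from Proposition \ref{prop:quartic} and Lemma \ref{lem:sigma}(ii).
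\end{proof}

\section{Three-square theorem}\label{sec:global}

Let $K$ be any number field, let $\alpha\in\OO$ be non-zero, and put $\delta=-\alpha$. By Lemmas \ref{lem:aniso} and \ref{lem:iso}, conditions (A1) and (A2) say that $\alpha$ is totally positive and that $X_\p\ne\emptyset$ for all $\p$. They are therefore necessary, and we assume them from now on. Condition (P1) then says that $X_\p^*\ne\emptyset$ for all $\p$.

By the Hasse--Minkowski theorem, we can fix $x_0\in V$ with $Q(x_0)=\alpha$. Its centralizer in $B$ is $L=K[x_0]\cong K[T]/(T^2-\delta)$. For $x\in X_\p$, write $x=g^{-1}x_0g$ with $g\in B_\p^\times$, and put
\[
\kappa_\p(x)=(\Nrd g,\delta)_\p.
\]
This is well defined, since $g$ is unique up to $L_\p^\times$. By Lemma \ref{lem:conj},
\begin{equation}\label{eq:kappa}
\kappa_\p(x)=\eta_\p(x)\,\eta_\p(x_0)\quad\text{if $\p$ is isotropic}.
\end{equation}
In particular, for almost all $\p$ we have $x_0\in X_\p=X_\p^*$ and $\kappa_\p=1$ on $X_\p$.

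\begin{defn}
A family $(x_\p)\in\prod_\p X_\p$ is \emph{coherent} if $\prod_\p\kappa_\p(x_\p)=1$. Its \emph{content} is the ideal $\fc$ of $\OO$ generated at each $\p$ by the coordinates of $x_\p$. Thus $\fc^2$ divides $\alpha\OO$.
\end{defn}

By Hilbert reciprocity, a vector $x\in\OO^3$ with $Q(x)=\alpha$ gives a coherent constant family.

\begin{prop}\label{prop:coherent}
\begin{enumerate}[label=\rm(\roman*)]
\item A coherent family exists if and only if {\rm(A3)} holds. It can then be chosen with content $\fc$ of one of the two forms in Theorem \ref{thm:real}{\rm(ii)}.
\item A coherent family with content $\OO$ exists if and only if {\rm(P1)} and {\rm(P2)} hold.
\end{enumerate}
\end{prop}
\begin{proof}
(i) Choose $x_\p\in X_\p$ for all $\p$, with $x_\p\in X_\p^*$ at the isotropic primes.

Suppose that $\delta$ is a non-square at some $\q\mid2\alpha$, so that (A3) holds vacuously. If possible, take $\q$ anisotropic. Failing that, take $\q$ such that $\delta$ is ramified at $\q$, if there is one. By Lemma \ref{lem:aniso}(iii), or by Lemma \ref{lem:iso} and \eqref{eq:kappa}, the function $\kappa_\q$ takes both values on $X_\q$. So we can make the family coherent by changing $x_\q$ alone. If $\q$ is isotropic, the new vector can be taken primitive when $\delta$ is ramified at $\q$, and outside $\q^2\OO_\q^3$ otherwise. So the content has the required form.

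Suppose instead that $\delta$ is a square at every $\p\mid2\alpha$. By (A2) there is no anisotropic prime, and $\delta\in S(K)$. By Lemma \ref{lem:iso}(i), we have $\eta_\p=1$ on $X_\p$ for all $\p$. So \eqref{eq:kappa} and Theorem \ref{thm:reciprocity} show that every family satisfies
\begin{equation}\label{eq:product}
\prod_\p\kappa_\p(x_\p)=\prod_\p\eta_\p(x_0)=\sigma(\delta).
\end{equation}
Here $\sigma(\delta)=1$ if and only if (A3) holds, and the family chosen above has content $\OO$.

(ii) We may assume (P1). By Lemmas \ref{lem:aniso}(iii) and \ref{lem:iso}(ii), the hypothesis of (P2) holds if and only if $\kappa_\p$ is constant on $X_\p^*$ for every $\p$. If it fails, we make a primitive family coherent by changing one component. If it holds, then $\eta_\p=1$ on every $X_\p^*$, so \eqref{eq:product} is valid for all primitive families.
\end{proof}

It remains to pass from coherent families to integral vectors. The next lemma and its first application are the usual spinor genus argument (cf.\ \cite{Kneser,Hsia76}), written in terms of quaternions.

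\begin{lem}\label{lem:idele}
Suppose that there is a coherent family with content $\fc$. Then there is $g\in B^\times B_\A^1$ such that $(g_\p^{-1}x_0g_\p)$ is a family in $\prod_\p X_\p$ with content $\fc$.
\end{lem}
\begin{proof}
We may assume that $x_\p=x_0$ for almost all $\p$. Then $x_\p=g_\p^{-1}x_0g_\p$ for some $g\in B_\A^\times$ with trivial archimedean components. By class field theory, coherence means that $\Nrd g\in K^\times\Nrd(L_\A^\times)$. (This is automatic if $\delta$ is a square.) After multiplying $g$ on the left by an element of $L_\A^\times$, we have $\Nrd g\in K^\times$. This element is totally positive, so it equals $\Nrd\gamma$ for some $\gamma\in B^\times$. Then $\gamma^{-1}g\in B_\A^1$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:main} and \ref{thm:primitive}]
Necessity follows from Proposition \ref{prop:coherent}, over any number field. For sufficiency, take a coherent family with content $\fc$, and let $g$ be as in Lemma \ref{lem:idele}.

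Since $K$ has a complex place, $B^1$ is dense in the finite part of $B_\A^1$, by strong approximation \cite[Theorem 28.5.3]{Voight}. So there is $\gamma\in B^\times$ such that $k_\p=\gamma^{-1}g_\p$ normalizes $\OO_\p^3$ for every $\p$. The vector $x=\gamma^{-1}x_0\gamma\in V$ satisfies $Q(x)=\alpha$, and
\begin{equation}\label{eq:global}
x=k_\p(g_\p^{-1}x_0g_\p)k_\p^{-1}\quad\text{for all $\p$}.
\end{equation}
Hence $x\in\OO^3$, and its coordinates generate $\fc$.
\end{proof}

Now let $K$ be totally real. Let $G$ be the algebraic group $PB^\times$, so that $[G]=G(K)\backslash G(\A)$ is compact. Let $G^+$ be the image of $B_\A^1$ in $G(\A)$. A \emph{homogeneous toral set} is a set $Y=T(K)\backslash T(\A)g\subseteq[G]$, where $T$ is a maximal $K$-torus of $G$ and $g\in G(\A)$. It carries the probability measure $\mu_Y$ induced by Haar measure on $T(K)\backslash T(\A)$.

We recall its discriminant from \cite[\S4]{ELMV}. Identify the Lie algebra of $G$ with $V$, equipped with the lattice $\OO^3$ and the invariant form $Q$. If $x_0$ spans the Lie algebra of $T$, then $\operatorname{disc}Y$ is the product over all places $u$ of the local norms of the tensors
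\[
Q(x_0)^{-1}(g_u^{-1}x_0g_u)^{\otimes2}.
\]
The archimedean factors are bounded above and below, because $Q$ is definite. So if $Q(x_0)=\alpha$ and $(g_\p^{-1}x_0g_\p)$ has content $\fc$, then
\begin{equation}\label{eq:disc}
\operatorname{disc}Y\asymp_K N(\alpha\fc^{-2}).
\end{equation}

\begin{thm}[{\cite[Theorem 4.6]{ELMV}}]\label{thm:duke}
Let $Y_n$ be homogeneous toral sets with $\operatorname{disc}Y_n\to\infty$. Then every weak-$*$ limit of the measures $\mu_{Y_n}$ is a probability measure invariant under right translation by $G^+$.
\end{thm}

\begin{proof}[Proof of Theorem \ref{thm:real}]
By Proposition \ref{prop:coherent}, it suffices to find $C$ with the following property. If $\alpha$ has a coherent family with content $\fc$ and $N(\alpha\fc^{-2})>C$, then $\alpha=Q(x)$ for some $x\in\OO^3$ whose coordinates generate $\fc$.

Let $U\subseteq G(\A)$ be the compact open subgroup of elements whose finite components normalize the lattices $\OO_\p^3$. Since $G^+$ contains all commutators, $\Omega=G(K)UG^+$ is an open normal subgroup of $G(\A)$. Its index $m$ is finite, as $[G]$ is compact. The images $[U]$ and $[\Omega]$ in $[G]$ are open and closed, and finitely many right $G^+$-translates of $[U]$ cover $[\Omega]$.

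Given $\alpha$ and $\fc$, take $g$ from Lemma \ref{lem:idele}, let $T$ be the centralizer of $x_0$ in $G$, and put $Y=T(K)\backslash T(\A)g$. As $g\in\Omega$, we have
\[
\mu_Y([\Omega])=[T(\A):T(\A)\cap\Omega]^{-1}\ge1/m.
\]
If $Y$ meets $[U]$, then $tg=\gamma k$ for some $t\in T(\A)$, $\gamma\in G(K)$ and $k\in U$. In that case $x=\gamma^{-1}x_0\gamma$ satisfies \eqref{eq:global} and is the required vector.

Suppose that no $C$ exists. By \eqref{eq:disc}, we obtain sets $Y_n$ disjoint from $[U]$ with $\operatorname{disc}Y_n\to\infty$. A weak-$*$ limit $\mu$ of their measures satisfies $\mu([U])=0$ and $\mu([\Omega])\ge1/m$. But $\mu$ is $G^+$-invariant by Theorem \ref{thm:duke}, so $\mu([U])=0$ forces $\mu([\Omega])=0$. This is a contradiction.
\end{proof}

\begin{ex}\label{ex}
(i) In $K=\QQ(\sqrt{-155})$, the prime $2$ is inert. The number $-31$ is a square at the prime above $31$, because $5$ is a square modulo $31$. By Corollary \ref{cor:rational}, $31$ is not a sum of three squares in $\OO$, in agreement with \cite{EstesHsia}.

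(ii) Suppose that $\sqrt{35}\in K$. Then $K$ has no anisotropic prime, and $-7$ is a square at all primes above $2$ and $7$. Let $t$ be a product of rational primes that split in $\QQ(\sqrt{-7})$. If $[K:\QQ]\equiv2\pmod4$, then $7t^2$ is a sum of three squares in every $\OO_\p$ but violates (A3). For $K=\QQ(\sqrt{35})$ this is a known example (see \cite{SP04}). In mixed signature, we see that $7$ is a sum of three integral squares in $\QQ(\sqrt[4]{35})$, but not in $\QQ(\sqrt[6]{35})$.

(iii) Suppose that $\sqrt3\in K$, and let $\alpha=3\cdot4^a$ with $a\ge1$. All $e_\p$ are even, and $-\alpha\in D(K)$ with $\beta=2^a$ and $\fa=2^a\sqrt3\,\OO$. Hence $\sigma(-\alpha)=(-1)^{[K:\QQ]/2}$. If $[K:\QQ]\equiv2\pmod4$, then $\alpha$ is a sum of three squares in $\OO$ and a primitive sum in every $\OO_\p$, but it is not a primitive sum in $\OO$.
\end{ex}

\section{Pythagoras numbers and the quaternion group}\label{sec:applications}

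For $\delta\in S(K)$, let $\chi_\delta$ be the Artin character of $K(\sqrt\delta)/K$. It is the character of the narrow class group with $\chi_\delta(\p)=1$ exactly when $\delta\in K_\p^{\times2}$. The first lemma is known (cf.\ \cite{Peters}), and we include its short proof.

\begin{lem}\label{lem:four}
Suppose that $K$ is not totally real. A non-zero $\alpha\in\OO$ is a sum of squares in $\OO$ if and only if it satisfies {\rm(A1)}. Moreover, $3\le P(\OO)\le4$.
\end{lem}
\begin{proof}
Condition (A1) is clearly necessary, so assume it. By Lemmas \ref{lem:aniso} and \ref{lem:iso}, $\alpha$ is a sum of three squares in $\OO_\p$ unless $\p$ is anisotropic and $\alpha=-\beta^2$. In that case $\alpha-\beta^2=-2\beta^2$ is a sum of three squares, because $2\beta^2$ has odd order. So $\alpha$ is a sum of four squares in every $\OO_\p$. By strong approximation for quaternary spaces \cite[104:3]{OM}, it is a sum of four squares in $\OO$.

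We now find a totally positive $\alpha\in2\OO$ that is not a sum of two squares. If $\sqrt{-1}\notin K$, take $\ord_\p\alpha=1$ at a non-dyadic prime inert in $K(\sqrt{-1})$. If $\sqrt{-1}\in K$, take $\ord_\p\alpha=e+1$ at a dyadic prime, where $e$ is necessarily even. A representation by two squares would give $\alpha=ab$ with $a\equiv b\pmod2$. As $e+1$ is odd, $\ord a\neq\ord b$, so both orders are at least $e$. Then $\ord\alpha>2e$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:pyth}]
By Lemma \ref{lem:four} and Theorem \ref{thm:main}, we have $P(\OO)=4$ if some $\alpha$ satisfies (A1) and violates (A2) or (A3), and $P(\OO)=3$ otherwise. If there is an anisotropic prime, then $\alpha=7$ violates (A2). Assume that there is none.

If $\alpha$ satisfies (A1) and violates (A3), then $\delta=-\alpha$ is a totally negative element of $S(K)$ with $\sigma(\delta)=-1$. All primes dividing $\fa$ split in $K(\sqrt\delta)$, so (ii) holds.

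Conversely, let $\delta$ be as in (ii). Choose a prime $\q=t\fa$ in the narrow class of $\fa$, with $t$ totally positive, and put $\alpha=-t^2\delta$. Then $\alpha$ is totally positive, $\alpha\OO=\q^2$ and $\chi_\delta(\q)=1$. So $-\alpha$ is a square at all primes dividing $2\alpha$, and (A1) holds. Since $N(t)>0$, we have $\sigma(-\alpha)=\sigma(\delta)=-1$, so (A3) fails.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Q8}]
A faithful representation $Q_8\to\mathrm{GL}_2(K)$ amounts to an isomorphism $B\cong M_2(K)$. One exists if and only if $K$ is totally complex and has no anisotropic prime, and it is then unique up to conjugation. Assume that it exists and fix it. For a lattice $M\subset K^2$, let $\det M$ be the ideal generated by the determinants of pairs of vectors in $M$. We must decide whether $\det M$ is principal for some $Q_8$-stable lattice $M$.

Let $H$ be the subgroup of the class group generated by the squares and the dyadic primes. For non-dyadic $\p$, the group $Q_8$ spans a maximal order of $B_\p$. This order equals $\operatorname{End}(M_\p)$, and $M_\p$ is unique up to scaling. For dyadic $\p$, the $2$-group $Q_8$ fixes a line in $M/\p M$. This gives a stable sublattice with determinant $\p\det M$. We may also multiply $M$ by any ideal. Hence the classes of the ideals $\det M$ form exactly one coset of $H$.

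By class field theory, the characters of the class group that are trivial on $H$ are the $\chi_\delta$ with $\delta\in S(K)$. So it suffices to show that
\begin{equation}\label{eq:steinitz}
\chi_\delta(\det M)=\sigma(\delta)\qquad(\delta\in S(K)).
\end{equation}

As $V$ is isotropic, there is $x\in V$ with $Q(x)=-\delta$. Choose $\xi\in K^2$ with $c=\det(\xi,x\xi)\ne0$. Let $\p$ be a prime with $\chi_\delta(\p)=-1$. It is non-dyadic, so $v_\p$ is a primitive nilpotent element of $\operatorname{End}(M_\p)$. Hence $\xi_1,\xi_2$ in the proof of Lemma \ref{lem:conj} can be taken to be a basis of $M_\p$. Then \eqref{eq:eta-det} reads
\[
\eta_\p(x)=(c,\delta)_\p\,\chi_\delta(\p)^{\ord_\p\det M}.
\]
This also holds, trivially, when $\chi_\delta(\p)=1$. Taking the product over all $\p$, we obtain \eqref{eq:steinitz} from Hilbert reciprocity and Theorem \ref{thm:reciprocity}.

Finally, an embedding of $Q_8$ in $\mathrm{GL}_2(\OO)$ persists over the ring of integers of every finite extension $K'$ of $K$. By the criterion just proved, $K'$ satisfies neither condition of Theorem \ref{thm:pyth}. This gives the last assertion.
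\end{proof}

\begin{thebibliography}{99}

\bibitem{AB} L. Arenas-Carmona and C. Bravo, \emph{Computing quaternionic representations via twisted forms of Bruhat--Tits trees}, arXiv:2512.22713.

\bibitem{Bender} E. A. Bender, \emph{A lifting formula for the Hilbert symbol}, Proc. Amer. Math. Soc. \textbf{40} (1973), 63--65.

\bibitem{BH} V. Blomer and G. Harcos, \emph{Twisted $L$-functions over number fields and Hilbert's eleventh problem}, Geom. Funct. Anal. \textbf{20} (2010), 1--52.

\bibitem{CRW} G. Cliff, J. Ritter and A. Weiss, \emph{Group representations and integrality}, J. Reine Angew. Math. \textbf{426} (1992), 193--202.

\bibitem{Cogdell} J. W. Cogdell, \emph{On sums of three squares}, J. Th\'eor. Nombres Bordeaux \textbf{15} (2003), 33--44.

\bibitem{CTX} J.-L. Colliot-Th\'el\`ene and F. Xu, \emph{Brauer--Manin obstruction for integral points of homogeneous spaces and representation by integral quadratic forms}, Compos. Math. \textbf{145} (2009), 309--363.

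\bibitem{EarnestHsia} A. G. Earnest and J. S. Hsia, \emph{Spinor genera under field extensions II: $2$ unramified in the bottom field}, Amer. J. Math. \textbf{100} (1978), 523--538.

\bibitem{ELMV} M. Einsiedler, E. Lindenstrauss, Ph. Michel and A. Venkatesh, \emph{Distribution of periodic torus orbits and Duke's theorem for cubic fields}, Ann. of Math. (2) \textbf{173} (2011), 815--885.

\bibitem{EstesHsia} D. R. Estes and J. S. Hsia, \emph{Sums of three integer squares in complex quadratic fields}, Proc. Amer. Math. Soc. \textbf{89} (1983), 211--214.

\bibitem{He} Z. He, \emph{Arithmetic Springer theorem and $n$-universality under field extensions}, arXiv preprint, 2023.

\bibitem{Hsia75} J. S. Hsia, \emph{Spinor norms of local integral rotations I}, Pacific J. Math. \textbf{57} (1975), 199--206.

\bibitem{Hsia76} J. S. Hsia, \emph{Representations by spinor genera}, Pacific J. Math. \textbf{63} (1976), 147--152.

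\bibitem{JWX} C.-G. Ji, Y. Wang and F. Xu, \emph{Sums of three squares over imaginary quadratic fields}, Forum Math. \textbf{18} (2006), 585--601.

\bibitem{JiWei} C.-G. Ji and D.-S. Wei, \emph{Sums of integral squares in cyclotomic fields}, C. R. Math. Acad. Sci. Paris \textbf{344} (2007), 413--416.

\bibitem{Kneser} M. Kneser, \emph{Darstellungsma\ss e indefiniter quadratischer Formen}, Math. Z. \textbf{77} (1961), 188--194.

\bibitem{Neu} J. Neukirch, \emph{Algebraic Number Theory}, Springer, 1999.

\bibitem{Niven} I. Niven, \emph{Integers of quadratic fields as sums of squares}, Trans. Amer. Math. Soc. \textbf{48} (1940), 405--417.

\bibitem{OM} O. T. O'Meara, \emph{Introduction to Quadratic Forms}, Springer, 1963.

\bibitem{Peters} M. Peters, \emph{Quadratische Formen \"uber Zahlringen}, Acta Arith. \textbf{24} (1973), 157--164.

\bibitem{SP80} R. Schulze-Pillot, \emph{Darstellung durch Spinorgeschlechter tern\"arer quadratischer Formen}, J. Number Theory \textbf{12} (1980), 529--540.

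\bibitem{SP04} R. Schulze-Pillot, \emph{Representation by integral quadratic forms---a survey}, Contemp. Math. \textbf{344} (2004), 303--321.

\bibitem{Serre} J.-P. Serre, \emph{Three letters to Walter Feit on group representations and quaternions}, J. Algebra \textbf{319} (2008), 549--557.

\bibitem{Voight} J. Voight, \emph{Quaternion Algebras}, Graduate Texts in Mathematics 288, Springer, 2021.

\bibitem{ZhangJi} B. Zhang and C.-G. Ji, \emph{Sums of three integral squares in biquadratic fields}, J. Number Theory \textbf{138} (2014), 37--47.

\end{thebibliography}

\end{document}
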